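# Trellis Formulas: The Exact Cryptographic Limit of Learning Monotone Circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We introduce monotone circuits of almost linear size that evaluate a disjunction of superpolynomially many pseudorandomly selected terms. The terms are paths in a shift-register trellis, along which the expected number of satisfied paths is conserved. We use these circuits to determine how well small monotone circuits can be learned under the uniform distribution. If one-way functions exist, then no polynomial-time algorithm with membership queries predicts monotone circuits of size $n^{1+\eta}$ with advantage $\omega(\log n/\sqrt n)$. This matches the learner of O'Donnell and Wimmer and answers a question of Blum, Burch and Langford at the exact rate. The best previous bound was $n^{-1/2+\epsilon}$. Under subexponential assumptions, we extend the result to longer running times and to constant depth. The same trellis gives, unconditionally, explicit monotone functions that are noise sensitive at the optimal noise rate $O(1/\sqrt n)$.

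## I. Introduction

Monotonicity is one of the few structural assumptions that guarantee some success in learning. A small Boolean circuit can be indistinguishable from a random function. In contrast, every monotone function of $n$ bits can be predicted efficiently with accuracy $\frac12+\Omega(\log n/\sqrt n)$ under the uniform distribution [1]. Blum, Burch and Langford [2] proved that polynomially many queries cannot do asymptotically better. Their hard functions have superpolynomial description length, and they left open whether the same limit applies to small circuits. Cryptographic constructions have come within a factor $n^\epsilon$ of it [3].

In this paper, we close this gap. The difficulty is that a monotone circuit cannot run a pseudorandom function directly on its input, because it lacks the complemented bits. We let the input select a path in a trellis. The circuit can recover both the name of that path and the complement of that name, and it applies the pseudorandom function to the name. The only obstruction is a collision between two paths, and collisions can be made rare at little cost.

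### A. Overview of Our Results

We first analyze the construction with truly random selections and prove an unconditional bound (Theorem 1). Our main result follows by making the selections pseudorandom (Theorem 2). If one-way functions exist, the best advantage achievable in polynomial time on monotone circuits of size $n^{1+\eta}$ is
$$\Theta\!\left(\frac{\log n}{\sqrt n}\right).$$
The hard circuits can be sampled efficiently, and for samplable distributions the assumption is necessary.

With subexponentially secure pseudorandom functions, learners running in time $T$ have advantage $O(\log T/\sqrt n)$ on monotone circuits of a fixed polynomial size (Theorem 3). If these functions are also in $\mathrm{NC}^1$, constant-depth monotone circuits of size $n^{1+o(1)}$ limit polynomial-time learners to advantage $(\log n)^{1+\eta}/\sqrt n$ (Theorem 4).

Finally, we construct in deterministic polynomial time monotone circuits whose noise sensitivity is arbitrarily close to $\frac12$ at noise rate $O(1/\sqrt n)$ (Theorem 5).

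### B. Prior Work

The advantage achievable for monotone functions was raised from $\Omega(1/n)$ [4] to $\Omega(\log^2 n/n)$ [5], then to $\Omega(1/\sqrt n)$ [2], and finally to $\Omega(\log n/\sqrt n)$ [1]. The work closest to ours is that of Dachman-Soled, Lee, Malkin, Servedio, Wan and Wee [3]. They combined slice functions with the hardness amplification of O'Donnell [6] to rule out advantage $n^{-1/2+\epsilon}$ for polynomial-size monotone circuits. Under a stronger assumption, they also treated constant-depth circuits of subpolynomial size. Lower bounds for other models or error regimes appear in [7]–[9].

Talagrand's random formula [10] is noise sensitive at rate $1/\sqrt n$, as shown by Mossel and O'Donnell [11], but it is nonconstructive. The explicit functions of [11] need rate $n^{-1/2}(\log n)^{0.3257\ldots}$. We know of no earlier explicit construction without the logarithmic factor.

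We use several classical ideas. The argument that a learner rarely finds a term satisfied by a fresh example is from [2]. The trellis, and the counting of diverging and merging paths, come from convolutional coding [12]. Our top layer has the form of the Tribes function [13]. Double-rail logic is folklore. Scaling a cryptographic primitive down to fit in constant depth goes back to Kharitonov [14].

### C. Notation

We write $\log$ for the binary logarithm, $[n]$ for $\{1,\dots,n\}$, and $|x|$ for the Hamming weight. A monotone circuit consists of AND and OR gates of arbitrary fan-in and may use constants. Its size is its number of wires. Asymptotic statements are for all sufficiently large $n$.

## II. Preliminaries

### A. Problem Setting

A *learner* is a randomized algorithm with oracle access to a function $f:\{0,1\}^n\to\{0,1\}$. After its last query, it receives an independent uniform point $x$ and outputs a bit. Its *advantage* is
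$$\mathbb P[\text{the output equals } f(x)]-\tfrac12 .$$
If $f$ is random, the probability includes the choice of $f$. The running time includes the final prediction. Uniform random examples can be simulated by queries.

This setting covers the usual definition of weak learning. Suppose that a polynomial-time algorithm outputs, with probability at least $\frac12$, an efficiently evaluable hypothesis of accuracy $\frac12+\gamma$, where $\gamma\ge n^{-1/2}$. Repeating it and testing the hypotheses on fresh examples gives a polynomial-time learner with advantage at least $\gamma/3$.

### B. Random Monotone Formulas

We recall informally the idea of [2]. Take the OR of about $2^t\ln 2$ random conjunctions of $t$ variables. A point of weight $pn$ satisfies about $(2p)^t\ln 2$ of them in expectation. Since typically $|2p-1|=O(n^{-1/2})$, the weight gives an advantage of order $t/\sqrt n$. A learner that discovers only a small fraction of the terms gains little more.

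To defeat all polynomial-time learners, $2^t$ must exceed every polynomial. We therefore need a large family of terms that a small monotone circuit can search.

### C. Pseudorandom Functions

A *pseudorandom function* is a polynomial-time computable family $F_\kappa:\{0,1\}^m\to\{0,1\}^m$ with an efficiently samplable key $\kappa$, which no probabilistic polynomial-time oracle algorithm distinguishes from a random function with non-negligible gap. We pad shorter inputs and truncate outputs as needed.

The family is *subexponentially secure* if, for some $\alpha\in(0,1]$, oracle circuits of size $2^{m^\alpha}$ have gap at most $2^{-m^\alpha}$. It is *in $\mathrm{NC}^1$* if every $F_\kappa$ has a circuit of fan-in two and depth $O(\log m)$. The functions of Naor and Reingold [15] have both properties if factoring Blum integers is subexponentially hard.

## III. Trellis Formulas

We begin with the trellis, then define the basic gate, and finally assemble the gates into a nearly balanced function.

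### A. The Trellis

Fix positive integers $w$ and $t$. The trellis has levels $0,\dots,t$, each with vertex set $\{0,1\}^w$. For each letter $c\in\{0,1\}$, an edge leads from $(v_1,\dots,v_w)$ at level $j-1$ to $(v_2,\dots,v_w,c)$ at level $j$. A *path* always runs from $0^w$ at level $0$ to level $t$. We identify it with its word of letters $a\in\{0,1\}^t$.

Assign a bit $y_e$ to each edge $e$. A path is *open* if all its edges have the value one. A *collision* is a pair of distinct open paths with the same endpoint.

For uniform $y$, an open partial path has two extensions, each open with probability $\frac12$. The expected number of open paths is therefore one. The next lemma controls pairs of paths.

**Lemma 1.** *Suppose that $\xi:=t^22^{-w}\le1$. Let $Z$ be the number of open paths and $X$ the number of ordered collisions. For uniform $y$,*
$$\mathbb E Z=1,\qquad \mathbb E X\le \xi,\qquad \mathbb E Z^2\le t+2 .$$
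*If the $y_e$ are independent Bernoulli$(p)$ variables, the last two bounds hold after multiplication by $e^{2t|\ln 2p|}$.*

The proof is given in Section VII.

### B. The Basic Gate

A *marking* is a function $\varphi:\{0,1\}^t\to\{0,1\}$. Define
$$G_\varphi(y)=1\iff \text{there is a collision, or some open path } a \text{ has } \varphi(a)=1 .$$
This function is monotone for every $\varphi$. It also has a small monotone circuit, even if the circuit for $\varphi$ uses negations.

**Proposition 1.** *If $\varphi$ has a circuit of size $s$ over $\{\wedge,\vee,\neg\}$, then $G_\varphi$ has a monotone circuit of size $O(2^w(t^2+s))$. Moreover, $G_\varphi(y)$ can be evaluated in time $\mathrm{poly}(t,2^w)$ with at most $2^w$ oracle calls to $\varphi$.*

*Proof.* Let $R_{v,j,c}(y)$ indicate that some open path ends at $v$ and has $j$th letter $c$. For fixed $(j,c)$, delete the edges entering level $j$ with letter $1-c$, and compute reachability level by level. This gives all the indicators with a monotone circuit of size $O(t^22^w)$. The collision indicator is
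$$C=\bigvee_{v,j}\big(R_{v,j,0}\wedge R_{v,j,1}\big).$$

By computing each gate of $\varphi$ together with its complement, we obtain a monotone circuit $\varphi^+$ of size $O(s)$ such that $\varphi^+(\neg a_1,a_1,\dots,\neg a_t,a_t)=\varphi(a)$. We claim that
$$G_\varphi=C\vee\bigvee_v\Big[(R_{v,1,0}\vee R_{v,1,1})\wedge\varphi^+(R_{v,1,0},R_{v,1,1},\dots,R_{v,t,0},R_{v,t,1})\Big].\tag{1}$$
If $C=1$, both sides equal one. If $C=0$, each reachable endpoint $v$ has a unique open path $a$, and the arguments of $\varphi^+$ are exactly the literals of $a$. This proves (1).

For oracle evaluation, first compute $C$. If $C=0$, there are at most $2^w$ open paths. Read them from the indicators and query $\varphi$ on each. ∎

**Remark 1.** The term $C$ in (1) matters for security. At a collision, $\varphi^+$ receives inconsistent literals, and its output could reveal the internal structure of the circuit for $\varphi$. Forcing the output to one makes $G_\varphi$ depend on $\varphi$ only through its values.

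Now mark each path independently with probability $\tau$, and put
$$\pi(y):=\mathbb P_\varphi[G_\varphi(y)=1]=\begin{cases}1&\text{if there is a collision,}\\ 1-(1-\tau)^{Z}&\text{otherwise.}\end{cases}$$
Let $\mathbb E_p$ denote expectation over independent Bernoulli$(p)$ edge bits. Set $q(p)=\mathbb E_p\,\pi$ and $q=q(\frac12)$.

**Lemma 2.** *Suppose that $\tau(t+2)\le1$ and $\xi\le\tau^2$. For $0<p\le1$, let $\theta=2t|\ln 2p|$. Then*
$$\frac\tau2\le q\le2\tau,\qquad e^{-\theta}\le \frac{q(p)}{q}\le e^{\theta},\qquad \mathbb E_p\,\pi^2\le e^{\theta}(t+3)\tau^2 .$$

The proof is given in Section VII. The last bound says that the gate remains unlikely to fire even for an observer who knows $y$ but not the marks.

### C. The Complete Construction

Fix integers $n\ge16$, $k\ge1$ and $t\ge3$. Set
$$\ell=\Big\lceil \frac{\log n}{k}+\log(2t+6)\Big\rceil,\qquad \tau=2^{-\ell},\qquad w=2\ell+2\lceil\log t\rceil .$$
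The hypotheses of Lemma 2 hold, and
$$\big(2(t+3)\tau\big)^k\le \frac1n .\tag{2}$$
In particular, $q^k\le1/n$. We can therefore choose an integer $K$ with
$$|Kq^k-\ln 2|\le n^{-1/2}.\tag{3}$$
This implies $Kq^k\le1$, so $K\le(2/\tau)^k\le n(16t)^k$.

Take $Kk$ copies of the trellis, indexed by $(i,l)\in[K]\times[k]$, with markings $\varphi_{il}$. The *wiring* $\sigma$ assigns an independent uniform index in $[n]$ to every edge of every copy. On input $x$, the edge $e$ receives the bit $x_{\sigma(e)}$. Let $y_{il}$ be the resulting edge bits of copy $(i,l)$. The *trellis formula* is
$$f(x)=\bigvee_{i=1}^K\ \bigwedge_{l=1}^k G_{\varphi_{il}}(y_{il}).\tag{4}$$

Since $2^w\le4t^2/\tau^2\le256\,t^4n^{2/k}$, we have
$$L:=Kk2^w\le k\,n^{1+2/k}(16t)^{k+4}.\tag{5}$$
By Proposition 1, markings of circuit size $s$ give a monotone circuit for $f$ of size $O(L(t^2+s))$. One evaluation of $f$ needs at most $L$ marks.

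**Remark 2 (Finding $K$).** Sampling $G_\varphi(y)$ for uniform $y$ and random marks gives an estimate $\hat q$ with relative error at most $1/(10k\sqrt n)$. By the Chernoff bound, this takes time $\mathrm{poly}(n,k,t)$ and fails with probability at most $2^{-n}$. On success, $K=\lceil \hat q^{-k}\ln 2\rceil$ satisfies (3). We cap $K$ at $n(16t)^k$, so that (5) holds even on failure.

## IV. Unpredictability and the Optimal Advantage

This section shows that trellis formulas are as hard to predict as monotone functions can be. All proofs are deferred to Section VII.

### A. Random Marks

Suppose that all marks are independent Bernoulli$(\tau)$ variables, independent of $\sigma$. Given $\sigma$ and $x$, the probability that $f(x)=0$ is
$$U(\sigma,x)=\prod_{i=1}^K\Big(1-\prod_{l=1}^k\pi(y_{il})\Big).$$
Knowledge of the entire wiring is of little use.

**Proposition 2.** *For random $\sigma$ and uniform $x$, we have $\mathbb E\,|U(\sigma,x)-\frac12|\le10kt/\sqrt n$.*

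Queries add little to this knowledge, since each reveals only a few marks.

**Theorem 1 (Information-theoretic bound).** *Let $f$ be the trellis formula (4) with random wiring and random marks. A computationally unbounded learner that knows $\sigma$ and makes at most $Q\ge1$ queries has advantage at most*
$$\frac{10kt}{\sqrt n}+2QL\,2^{-t/2}.$$

### B. Pseudorandom Marks

We now state the main result.

**Theorem 2 (Optimal hardness).** *Suppose that one-way functions exist, and fix $\eta>0$.*

*(i) For every polynomial-time learner, there is a constant $C$ such that, for all large $n$, its advantage on some monotone circuit of size at most $n^{1+\eta}$ is at most $C\log n/\sqrt n$.*

*(ii) Let $r(n)\to\infty$ be computable in time $\mathrm{poly}(n)$. There is a polynomial-time samplable distribution on monotone circuits of size at most $n^{1+\eta}$ on which every polynomial-time learner has advantage $O(r(n)\log n/\sqrt n)$.*

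Together with Theorem 7 in the Appendix, this identifies the optimal advantage as $\Theta(\log n/\sqrt n)$. Restricting the target from arbitrary monotone functions to circuits of almost linear size does not improve the rate.

**Remark 3 (The assumption is necessary).** The conclusion of (ii), with $r(n)=\log n$ for example, implies the existence of one-way functions by a standard argument [16]. Suppose that the sampler uses $b\ge n$ coins. Consider the map that sends these coins and $10b$ uniform points to the labeled points. If one-way functions do not exist, this map can be inverted with probability $0.99$ for infinitely many $n$. The inverse describes a circuit consistent with the sample. Except with probability $2^b(0.9)^{10b}=o(1)$, every consistent circuit produced by the sampler has error at most $0.1$. This gives a learner with constant advantage for infinitely many $n$.

### C. Longer Running Times and Constant Depth

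The circuit size in (5) is polynomial in $t$, while the query term in Theorem 1 decays exponentially in $t$. One polynomial size bound therefore serves all running times.

**Theorem 3.** *Suppose that subexponentially secure pseudorandom functions exist. There is a constant $c$ with the following property. For every time bound $T(n)\ge n$, there is a distribution on monotone circuits of size at most $n^c$ on which every learner running in time $T$ has advantage $O(\log T/\sqrt n)$.*

Increasing $k$ narrows the trellis, which permits evaluation in constant depth.

**Theorem 4.** *Suppose that subexponentially secure pseudorandom functions exist in $\mathrm{NC}^1$, and fix $\eta>0$. There is a distribution on monotone circuits of constant depth and size $n^{1+o(1)}$ on which every polynomial-time learner has advantage at most $(\log n)^{1+\eta}/\sqrt n$.*

## V. Noise Sensitivity of Explicit Trellis Formulas

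The trellis is also useful without cryptography. Let $x$ be uniform, and obtain $x'$ by flipping each bit independently with probability $\epsilon$. The noise sensitivity of $f$ is
$$\mathrm{NS}_\epsilon(f)=\mathbb P[f(x)\ne f(x')].$$
Every monotone function satisfies $\mathrm{NS}_\epsilon(f)=O(\epsilon\sqrt n)$; see [11]. Constant noise sensitivity thus requires $\epsilon=\Omega(1/\sqrt n)$.

**Theorem 5.** *For every $\delta<\frac12$, there are a constant $C$ and a deterministic polynomial-time algorithm that, on input $1^n$, outputs a monotone circuit $f_n$ on $n$ variables with*
$$\mathrm{NS}_{C/\sqrt n}(f_n)\ge\delta$$
*for all large $n$.*

The construction takes $t=\Theta(\sqrt n)$ and accepts the paths with one fixed endpoint. As in Talagrand's formula, there are $2^{\Theta(\sqrt n)}$ terms with small pairwise correlations. Here their disjunction is a reachability problem of polynomial size. The proof is given in Section VII.

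## VI. Conclusion

We showed that a monotone circuit can apply an arbitrary efficient predicate to a path selected by its input, with control over both the bias and the frequency of collisions. Under the minimal cryptographic assumption, this determines the weak learnability of small monotone circuits up to a constant factor. It also gives explicit monotone functions with optimal noise sensitivity. It remains open whether the exact rate $\log n/\sqrt n$ can be attained with monotone circuits of one fixed depth, or of linear size.

## VII. Proofs

***Proof of Lemma 1.*** There are $2^t$ paths, each open with probability $2^{-t}$, so $\mathbb EZ=1$.

For paths $a$ and $a'$, let $d=a\oplus a'$. Call an edge from $0^w$ to $0^w$ a *loop*. The two paths share an edge at a given level exactly when the path $d$ uses the loop there. They have the same endpoint exactly when $d$ ends at $0^w$. If $d$ uses $S(d)$ loops, both paths are open with probability $2^{S(d)-2t}$. Summing over $a$ gives the weight
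$$\omega(d)=2^{S(d)-t}.$$
This is a product along $d$, with factor $1$ for each loop and $\frac12$ for every other edge.

An *excursion* of $d$ leaves $0^w$ with the letter $1$ and continues until its first return to $0^w$, or until level $t$ if it never returns. A returning excursion begins with $1$ and ends with $w$ zeros. For fixed first and last levels, the returning excursions therefore have total weight at most $2^{-w-1}$. There are at most $t^2$ choices of these levels. Hence the words that end at $0^w$ and have exactly $h$ excursions have total weight at most $(\xi/2)^h$. It follows that
$$\mathbb EX=\sum_{d\ne0\text{ ending at }0^w}\omega(d)\le\sum_{h\ge1}(\xi/2)^h\le\xi .\tag{6}$$

A word that ends elsewhere consists of a prefix ending at $0^w$, followed by an excursion that does not return. There are at most $t$ starting levels for this excursion. For each, the prefixes have total weight at most $1+\xi$, and the final excursions have total weight at most $\frac12$. Thus
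$$\mathbb EZ^2=\sum_d\omega(d)\le(1+\xi)(1+t/2)\le t+2 .$$

For general $p$, the probability that a pair is open is multiplied by $(2p)^{2t-S(d)}\le e^{2t|\ln2p|}$. ∎

***Proof of Lemma 2.*** For every $y$,
$$\tau Z-\tfrac12\tau^2Z^2\le\pi\le\tau Z+X,\qquad \pi^2\le\tau^2Z^2+X .$$
Lemma 1 gives $\tau-\frac12\tau^2(t+2)\le q\le\tau+\tau^2$, which proves the first claim. It also gives $\mathbb E_p\pi^2\le e^\theta(\tau^2(t+2)+\tau^2)$, which is the third claim.

For the second claim, let $p'\le p''$. Obtain Bernoulli$(p')$ edge bits from Bernoulli$(p'')$ bits by keeping each one independently with probability $p'/p''$. Whenever $G_\varphi(y)=1$, there is a certificate of at most $2t$ edges of value one, namely a marked path or a collision. This certificate survives with probability at least $(p'/p'')^{2t}$. Together with monotonicity, this shows that
$$(p'/p'')^{2t}\,q(p'')\le q(p')\le q(p'').$$
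Apply this with $\{p',p''\}=\{p,\frac12\}$. ∎

***Proof of Proposition 2.*** Fix $x$. Put $p=|x|/n$ and $u=2kt|\ln2p|$, with $u=\infty$ if $p=0$. Over the choice of $\sigma$, all edge bits in all copies are independent Bernoulli$(p)$ variables.

Suppose first that $u\le1$. The variables $A_i=\prod_l\pi(y_{il})$ are independent and have mean $q(p)^k$. By Lemma 2, the bound $K\le(2/\tau)^k$, and (2),
$$K\,\mathbb EA_1^2\le e^uK\big((t+3)\tau^2\big)^k\le e^u\big(2(t+3)\tau\big)^k\le\frac en .\tag{7}$$
The variance of a product of independent $[0,1]$-valued variables is at most the sum of their variances. Since $U=\prod_i(1-A_i)$, we obtain $\mathrm{Var}_\sigma U\le e/n$.

Next we bound the mean. Let $\lambda=Kq(p)^k$. Using $|e^{-z}-(1-z)|\le z^2/2$ for $z\ge0$, and then (7), we get
$$|\mathbb E_\sigma U-e^{-\lambda}|=\big|(1-q(p)^k)^K-e^{-\lambda}\big|\le\tfrac12Kq(p)^{2k}\le\frac e{2n}.$$
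Lemma 2 and (3) give
$$|e^{-\lambda}-\tfrac12|\le|\lambda-\ln2|\le Kq^k(e^u-1)+n^{-1/2}\le2u+n^{-1/2}.$$
Combining the three estimates yields
$$\mathbb E_\sigma|U-\tfrac12|\le2\min(u,1)+\frac4{\sqrt n}.$$
This inequality also holds for $u>1$, where it is trivial.

Finally, $\min(u,1)\le4kt\,|2p-1|$. Indeed, $|\ln2p|\le2|2p-1|$ when $|2p-1|\le\frac12$, and otherwise the right-hand side exceeds one. For uniform $x$, we have $\mathbb E|2p-1|\le n^{-1/2}$. Averaging over $x$ gives the bound $(8kt+4)/\sqrt n\le10kt/\sqrt n$. ∎

***Proof of Theorem 1.*** We may assume that $t<\sqrt n/20$, since otherwise the bound is at least $\frac12$.

Call $\sigma$ *good* if every path in every copy carries at least $t/2$ distinct indices. Along a fixed path, each index repeats an earlier one with conditional probability at most $t/n$. The probability of more than $t/2$ repetitions is therefore at most $2^t(t/n)^{t/2}$. A union bound over the $Kk2^t$ paths gives
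$$\mathbb P[\sigma\text{ is not good}]\le Kk\,(16t/n)^{t/2}\le L\,2^{-t/2}.$$

Answer the learner's queries by the procedure of Proposition 1, and reveal to it every mark that the procedure inspects. Its *view* consists of $\sigma$, its coins, and at most $QL$ revealed marks. Conditioned on the view, the remaining marks are independent Bernoulli$(\tau)$ variables. The test point $x$ is uniform and independent of the view and of all marks.

Let $B$ be the event that some path with a revealed mark is open under $x$. If $\sigma$ is good, each such path is open with probability at most $2^{-t/2}$. Hence
$$\mathbb P[B]\le(Q+1)L\,2^{-t/2}\le2QL\,2^{-t/2}.$$

The event $B$ and the learner's guess are determined by the view and $x$. Outside $B$, the value $f(x)$ depends only on unrevealed marks, so it is zero with conditional probability exactly $U(\sigma,x)$. The guess is then correct with conditional probability at most $\frac12+|U-\frac12|$. The advantage is thus at most $\mathbb E|U-\frac12|+\mathbb P[B]$, and Proposition 2 completes the proof. ∎

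***Proof of Theorem 2.*** We first describe a reduction that is also used in the next two proofs. Let $F$ be a pseudorandom function with $m\ge\max(\ell,\lceil\log Kk\rceil+t)$. Define
$$\varphi_{il}(a)=1\iff\text{the first }\ell\text{ bits of }F_\kappa(i,l,a)\text{ are zero}.$$
The sampler chooses $K$ as in Remark 2, chooses $\sigma$ and $\kappa$, and outputs the monotone circuit for (4).

Given a learner, build a distinguisher as follows. It chooses $K$ and $\sigma$, and answers the learner's queries by Proposition 1, using its oracle in place of $F_\kappa$. It then draws $x$, computes $f(x)$ in the same way, and accepts if the learner's guess is correct. Its running time is polynomial in $n$, $t$, $L$ and the learner's running time. If the oracle is a random function, the marks are independent Bernoulli$(\tau)$ variables. By Theorem 1, the learner's advantage on the sampled circuit is at most
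$$\frac{10kt}{\sqrt n}+2QL\,2^{-t/2}+2^{-n}+\Gamma,\tag{8}$$
where $\Gamma$ is the gap of the distinguisher.

Now assume without loss of generality that $\eta\le1$. By Theorem 6 in the Appendix, there is a pseudorandom function. Let it have circuits of size $m^{c_0}$. Choose
$$k=\lceil6/\eta\rceil,\qquad m=\lceil n^{\eta/(3c_0)}\rceil,\qquad t\le\lceil\log^2n\rceil .$$
The condition on $m$ holds for large $n$. By (5), $L\le n^{1+\eta/3}\,\mathrm{polylog}(n)\le n^2$. The circuit has size at most $n^{1+2\eta/3}\,\mathrm{polylog}(n)\le n^{1+\eta}$.

For a polynomial-time learner, the distinguisher runs in time $\mathrm{poly}(m)$, so $\Gamma\le1/n$ for all large $n$. Several values of $n$ correspond to the same $m$, but this needs no advice. A uniform distinguisher can estimate the gap for each of these polynomially many values by simulating both experiments, and use the best one.

For (i), suppose that the learner makes at most $n^{c}$ queries, and take $t=\lceil2(c+3)\log n\rceil$. Then $2QL2^{-t/2}\le2/n$, and (8) is $O(\log n/\sqrt n)$. On some circuit in the support, the advantage is at most this average.

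For (ii), take $t=\lceil\min(r(n),\log n)\log n\rceil$. Then $2^{-t/2}$ is smaller than every inverse polynomial, and (8) is $O(r(n)\log n/\sqrt n)$ for every polynomial-time learner. ∎

***Proof of Theorem 3.*** Take $k=1$, $t=\lceil16\log T\rceil$ and $m=\lceil n^{1/\alpha}\rceil$. We may assume that $t\le\sqrt n$, since otherwise the claim is trivial. By (5), $L\le n^3(16t)^5\le n^6$. The circuit size is therefore bounded by a polynomial independent of $T$. Also,
$$2QL\,2^{-t/2}\le2T\cdot T^6\cdot T^{-8}\le\frac2n .$$
The distinguisher has size $\mathrm{poly}(T)\le2^{O(\sqrt n)}\le2^{m^\alpha}$, so $\Gamma\le2^{-n}$. The claim follows from (8). ∎

***Proof of Theorem 4.*** Assume that $\eta\le1$, and take
$$k=\lceil(\log n)^{\eta/2}\rceil,\qquad t=\lceil(\log n)^{1+\eta/3}\rceil,\qquad m=\lceil(\log n)^{2/\alpha}\rceil .$$
Then $w=O((\log n)^{1-\eta/2})$, and (5) gives $L=n^{1+o(1)}$. The length condition on $m$ holds because $m\ge\log^2n$. For a polynomial-time learner, $\Gamma\le2^{-\log^2n}$, and the second term of (8) is smaller than every inverse polynomial. Since $kt=o((\log n)^{1+\eta})$, the advantage is as claimed.

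It remains to implement (1) in constant depth and size $n^{o(1)}$.

Each $R_{v,j,c}$ is an entry of a Boolean product of $t$ matrices of order $2^w$, whose entries are input bits or zero. The product of $g$ such matrices has a monotone circuit of depth two and size $2^{O(wg)}$. Fix an integer $D$ with $(1+\eta/3)/D\le\eta/4$, and put $g=\lceil t^{1/D}\rceil$. Multiplying along a $g$-ary tree gives depth $2D$. Since $wg=O((\log n)^{1-\eta/4})$, all the indicators together need size $n^{o(1)}$.

Each marking has a circuit of fan-in two and depth $O(\log\log n)$. Hence $\varphi^+$ can be taken to be a monotone formula of this depth and of polylogarithmic size. Cut it into a constant number of layers of depth at most $\frac12\log\log n$. Each piece is a monotone function of at most $\sqrt{\log n}$ inputs, so it has a monotone DNF of size $n^{o(1)}$.

The other gates in (1) and (4) add constant depth. The total size is $n^{1+o(1)}$. ∎

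***Proof of Theorem 5.*** Let $\lambda$ be a small constant power of $\frac12$, and set
$$R=\Big\lceil\frac{\ln2}\lambda\Big\rceil,\qquad t=\big\lfloor\sqrt{n/R}\big\rfloor,\qquad w=\lceil\log(t^2/\lambda)\rceil .$$
Then $\xi\le\lambda$, and $t\ge w$ for large $n$.

Split $t^2$ variables into $t$ groups of size $t$, and take $\lambda2^w$ copies of the trellis. Label each edge entering level $j$ by a variable from group $j$. Call a path *accepting* if it ends at $0^w$. There are $\lambda2^t$ accepting paths in all, and each such path $P$ carries a set $V(P)$ of exactly $t$ variables. Let $g$ indicate that some accepting path is open. Computing reachability gives a monotone circuit for $g$ of polynomial size.

We choose the labels to make
$$\Delta=\sum_{P\ne P'}2^{-|V(P)\cup V(P')|}$$
small, where the sum is over ordered pairs of accepting paths. First choose them independently and uniformly. A shared edge contributes a factor $\frac12$ to the term of a pair. Every other level contributes an independent factor of mean $\frac14(1+1/t)$. A pair with $S$ shared edges thus contributes at most $e\,2^{S-2t}$ in expectation.

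Pairs in different copies contribute at most $e\lambda^2$ in total. Within one copy, each nonzero difference word ending at $0^w$ arises from $2^{t-w}$ pairs. By (6), one copy contributes at most $e\,2^{-w}\xi$. Therefore
$$\mathbb E\Delta\le e\lambda^2+e\lambda\xi\le6\lambda^2 .$$

The conditional expectation of $\Delta$, given any partial labeling, is computable exactly in polynomial time. The expected term of a pair is a product over levels, with each factor depending only on the two edges at that level. For each pair of copies, we sum these products by dynamic programming over pairs of vertices. We then subtract the diagonal terms, whose total is $\lambda$. The method of conditional expectations [17] now finds a labeling with $\Delta\le6\lambda^2$ deterministically.

Let $\mu=\mathbb P[g(x)=1]$. By the Bonferroni inequalities, $\lambda-3\lambda^2\le\mu\le\lambda$. Set $C=2\sqrt R\,\ln(1/\lambda)$ and $\epsilon=C/\sqrt n$, so that $(1-\epsilon)^t\le\lambda$. The probability that $P$ is open under $x$ and $P'$ is open under $x'$ equals
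$$2^{-|V(P)\cup V(P')|}(1-\epsilon)^{|V(P)\cap V(P')|}.$$
A union bound over pairs gives
$$\nu:=\mathbb P[g(x)=g(x')=1]\le\lambda(1-\epsilon)^t+\Delta\le7\lambda^2 .$$

Let $f_n$ be the OR of $R$ copies of $g$ on disjoint sets of variables, which is possible because $Rt^2\le n$. By independence,
$$\mathrm{NS}_\epsilon(f_n)=2\Big[(1-\mu)^R-(1-2\mu+\nu)^R\Big]=2\Big[\frac12-\frac14\Big]+O(\lambda),$$
with an absolute implied constant. For small enough $\lambda$, this is at least $\delta$. ∎

## Appendix

We state here the two published theorems used above.

**Theorem 6** ([18], [19]). *If one-way functions exist, then pseudorandom functions exist.*

**Theorem 7** ([1]). *There are a constant $c>0$ and a polynomial-time algorithm with the following property. Given uniform random examples of any monotone function on $n$ variables, the algorithm outputs, with high probability, a hypothesis of accuracy at least $\frac12+c\log n/\sqrt n$.*
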